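# Short proofs of the support theorems for non-piercing subgraphs, with optimal treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raman and Singh proved that the intersection hypergraph of two non-piercing families in a graph of treewidth $t$ has a support of treewidth $2^{O(2^t)}$, and that it has an outerplanar support if the graph is outerplanar. We give short, self-contained proofs of both theorems. The first proof improves the bound to $O(2^t/\sqrt t)$, which is optimal up to a constant factor.

## 1. Introduction

A *support* of a hypergraph is a graph on the same vertices in which every hyperedge induces a connected subgraph. All objects here are finite, and the empty set counts as connected.

We identify a subgraph of a graph $G$ with its vertex set, and call a vertex set *connected* if it induces a connected subgraph. A family of nonempty connected sets is *non-piercing* if $A\setminus A'$ is connected for any two members $A,A'$.

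Let $\mathcal H$ and $\mathcal K$ be two non-piercing families in $G$. Their *intersection hypergraph* has vertex set $\mathcal H$ and hyperedges
$$\mathcal H_K=\{H\in\mathcal H: H\cap K\ne\emptyset\},\qquad K\in\mathcal K .$$
In the *primal* case $\mathcal H$ consists of singletons, called terminals. In the *dual* case $\mathcal K$ consists of singletons.

### Previous results

Raman and Ray [6] constructed planar supports for non-piercing regions in the plane. For subgraphs, the best results known to us are those of Raman and Singh [8], extending [7]. They proved the following.

* If $G$ has treewidth $t$, the intersection hypergraph has a support of treewidth at most $2^{2^{t+4}+4(t+1)}$. The bound is $2^{t+2}+t$ in the primal case and $2^{4(t+1)}$ in the dual case.
* In both special cases, treewidth $2^{\lfloor t/2\rfloor}/\sqrt t$ can be necessary.
* If $G$ is outerplanar, the intersection hypergraph has an outerplanar support.

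They conjectured a bound of $2^{O(t)}$ for intersection hypergraphs, and asked whether $O(2^t)$ suffices in the dual case.

### What is new

Put
$$m=\binom{t+1}{\lfloor (t+1)/2\rfloor}=\Theta(2^t/\sqrt t).$$

**Theorem A.** *If $G$ has treewidth at most $t$, the intersection hypergraph of two non-piercing families in $G$ has a support of treewidth at most $12m-1$. In the primal and dual cases the bound is $6m-1$.*

**Theorem B** (Raman and Singh). *If $G$ is outerplanar, the intersection hypergraph of two non-piercing families in $G$ has an outerplanar support.*

The bounds in Theorem A and the proofs of both theorems are new. Theorem A proves the conjecture and answers the question above. In Section 5 we check that all three upper bounds of [8] follow for every $t$, that the order $m$ is optimal, and that the constructions take polynomial time.

The treewidth proof in [8] first enlarges the bags of a tree decomposition to handle $\mathcal K$. It then modifies the members of $\mathcal H$ by a pushing procedure on the enlarged decomposition. Each stage costs an exponential. We modify neither the decomposition nor the sets. We only find one balanced separator of the hypergraph, and a standard recursion does the rest.

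The outerplanar proof in [8] uses two nested inductions on the number of arcs that the sets form on the outer cycle, with several kinds of containment and derived systems. We replace these by one extremal choice of a cyclic order on $\mathcal H$, followed by the same gluing step as for treewidth.

### Tools and credit

Theorem A uses Sperner's theorem [11]: an antichain of subsets of a set with at most $t+1$ elements has at most $m$ members. Theorem B uses two elementary facts about drawings in a disc, stated in Section 4.

Choosing representatives according to their traces on a separator is an idea from [8]. Lemma 2 adapts the recursion of Robertson and Seymour [10]. Recomputing a separator for each restricted hypergraph also appears in [2]. The path argument in Lemma 5 is in the spirit of parity arguments for pseudo-disks [2, 4].

Lemma 6 is known [9], and is closely related to the unsplittable-pair lemma of [1]. We include a short proof modelled on the shrinking of pseudo-disks [5].

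## 2. Gluing supports

The *restriction* of a hypergraph $(X,\mathcal E)$ to $Y\subseteq X$ has vertex set $Y$ and hyperedges $E\cap Y$ for $E\in\mathcal E$. Restricting an intersection hypergraph just replaces $\mathcal H$ by a subfamily, which is again non-piercing.

A *split* of $(X,\mathcal E)$ is a partition of $X$ into a *separator* $Z$ and *parts* $X_1,\dots,X_r$ such that every hyperedge meeting two parts also meets $Z$. The separator may be empty.

**Lemma 1.** *Given a split, let $Q_i$ be a support of the restriction to $X_i\cup Z$. Then the union of the graphs $Q_i$ and the complete graph on $Z$ is a support of $(X,\mathcal E)$.*

*Proof.* A nonempty hyperedge $E$ that misses $Z$ lies in one part $X_i$, and is connected in $Q_i$. If $E$ meets $Z$, then $E\cap Z$ is a nonempty clique contained in each of the connected sets $E\cap(X_i\cup Z)$. So $E$ is connected. ∎

**Lemma 2.** *Let $k\ge1$. Suppose that whenever $W\subseteq Y\subseteq X$ and $|W|=2k+1$, the restriction to $Y$ has a split with $|Z|\le k$ in which each part contains at most $k$ elements of $W$. Then $(X,\mathcal E)$ has a support of treewidth at most $3k-1$.*

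*Proof.* We prove the following by induction on $|Y|$. For every $S\subseteq Y$ with $|S|\le 2k$, the restriction to $Y$ has a support with a tree decomposition in which all bags have size at most $3k$ and some bag contains $S$.

If $|Y|\le2k$, take the complete graph and a single bag. Otherwise extend $S$ to a set $W\subseteq Y$ of size $2k+1$, and take a split as in the hypothesis. Put
$$Y_i=X_i\cup Z,\qquad S_i=(S\cap X_i)\cup Z .$$
Then $|S_i|\le 2k$. Also $Y_i\neq Y$, since $Y_i$ contains at most $2k$ elements of $W$. Apply induction to each pair $(Y_i,S_i)$ and glue the supports by Lemma 1.

Create a new bag $S\cup Z$, of size at most $3k$. For each $i$, join it to a bag containing $S_i$ in the $i$th decomposition. This gives a tree decomposition of the glued graph, because $Y_i\cap Y_j=Z$ for $i\ne j$ and $Y_i\cap(S\cup Z)=S_i$. ∎

## 3. Bounded treewidth

Call $A\cap B$ the *trace* of $A$ on $B$. The non-piercing condition enters through one observation.

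> $(*)$ If $A,A'$ belong to the same non-piercing family and $A\cap B\subseteq A'$, then $A\setminus A'$ meets at most one component of $G-B$.

Indeed, $A\setminus A'$ is connected and misses $B$. We will apply $(*)$ to maximal traces in $\mathcal H$ and to minimal traces in $\mathcal K$.

**Lemma 3.** *Let $G$ have treewidth at most $t$, and let $W\subseteq\mathcal H$ with $|W|\ge2$. The intersection hypergraph has a split with $|Z|\le4m$ in which each part contains at most $|W|/2$ members of $W$. In the primal and dual cases one can take $|Z|\le 2m$.*

*Proof.* Fix a tree decomposition of $G$ with bags $B_x$ of size at most $t+1$.

**Step 1: maximal traces of $\mathcal H$.** We find a bag $B$ and a family $P\subseteq\mathcal H$ of at most $2m$ sets, with union $U$, such that:

* (a) for every $H\in\mathcal H$, the set $H\setminus U$ meets at most one component of $G-B$;
* (b) every component of $G-B$ meets $H\setminus U$ for at most $|W|/2$ members $H\in W$.

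For each node $x$, form $P_x\subseteq \mathcal H$ by choosing one member for each inclusion-maximal nonempty trace of $\mathcal H$ on $B_x$. By Sperner's theorem, $|P_x|\le m$. Let $U_x$ be the union of the members of $P_x$. Every set $H\setminus U_x$ meets at most one component of $G-B_x$. This follows from $(*)$ if $H$ meets $B_x$, and from the connectivity of $H$ otherwise.

Call a component of $G-B_x$ *heavy* if it meets $H\setminus U_x$ for more than half of the members $H\in W$. Each node has at most one heavy component. If some node $x$ has none, take $B=B_x$ and $P=P_x$.

Otherwise every node $x$ has a heavy component $C_x$. The nodes whose bags meet $C_x$ form a subtree avoiding $x$. Let $x$ select the first edge on the path to that subtree. A tree has more nodes than edges, so some edge $xy$ is selected by both its ends. The two subtrees lie on opposite sides of $xy$, so $C_x\cap C_y=\emptyset$.

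Take $B=B_x$ and $P=P_x\cup P_y$. Since $U\supseteq U_x$, condition (a) holds, and (b) holds for all components other than $C_x$. It also holds for $C_x$, because more than half of the members $H\in W$ satisfy $H\setminus U\subseteq H\setminus U_y\subseteq C_y$.

**Step 2: minimal traces of $\mathcal K$.** Partition $\mathcal H$ into classes as follows. Each member contained in $U$ forms a class by itself. The other members $H$ are grouped according to the component of $G-B$ that contains $H\setminus U$. This is well defined by (a), since $H\cap B\subseteq U$. By (b), each class contains at most $|W|/2$ members of $W$.

Call $K\in\mathcal K$ *bad* if it misses $U$ and meets members of two different classes. For each inclusion-minimal trace on $B$ among the bad sets, choose one bad set $K_0$ with that trace. Choose also two members $H',H''$ of different classes that meet $K_0$. Let $Z$ consist of $P$ and all these members $H',H''$. By Sperner's theorem, $|Z|\le 2m+2m$.

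Every bad set $K$ meets a member of $Z$. To see this, take a chosen $K_0$ with $K_0\cap B\subseteq K$, and its two members $H',H''$. Since $K_0$ misses $U$, the nonempty sets $K_0\cap H'$ and $K_0\cap H''$ lie in different components of $G-B$. By $(*)$, one of them misses $K_0\setminus K$, and is therefore contained in $K$.

Now let $K\in\mathcal K$ meet members of two classes. Either $K$ meets $U$ or $K$ is bad, and in both cases $\mathcal H_K$ meets $Z$. So removing $Z$ from the classes gives the required split.

**The special cases.** In the dual case there are no bad sets, since a bad set meets two components of $G-B$. Hence $|Z|\le 2m$.

In the primal case, the second alternative in Step 1 cannot occur: the two majorities would share a singleton lying in $C_x\cap C_y$. Thus $P=P_x$ consists of singletons in $B$. A bad set is connected and meets two components of $G-B$, so its trace is a nonempty subset of $B\setminus U$. The members of $P$ and the minimal bad traces therefore form a single antichain. Each of its at most $m$ sets contributes at most two members to $Z$. ∎

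**Proof of Theorem A.** Lemma 3 applies to every subfamily of $\mathcal H$. Apply Lemma 2 with $k=4m$, or with $k=2m$ in the primal and dual cases. ∎

## 4. Outerplanar graphs

We use two standard facts.

* A graph is outerplanar if and only if it can be drawn with its vertices on a circle and its edges as non-crossing chords.
* Two paths in a closed disc meet if their four distinct endpoints alternate on the boundary.

Call two sets $A,A'$ of points on a circle *separated* if they are disjoint and no four points in cyclic order belong alternately to $A$ and $A'$. Then every chord with both ends in $A$ is disjoint from every chord with both ends in $A'$. We allow a chord to be a single point.

Draw $G$ on a circle as above. Disjoint connected sets are separated, by the second fact. Hence:

* **(S1)** If $A,A'$ both belong to $\mathcal H$, or both to $\mathcal K$, then $A\setminus A'$ and $A'$ are separated.
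* **(S2)** If $H\in\mathcal H$ and $K\in\mathcal K$ are disjoint, then they are separated.

We now forget the edges of $G$, and assume $\mathcal H\ne\emptyset$. Replace each point by $|\mathcal H|$ consecutive copies, belonging to the same sets as the original. The intersection hypergraph is unchanged. Properties (S1) and (S2) survive, since four points alternating between two disjoint sets must be copies of four different points.

There is now an injective map $p$ that assigns to each $H\in\mathcal H$ a point $p(H)\in H$.

**Lemma 4.** *The map $p$ can be chosen so that the chords $p(H)a$ and $p(H')b$ are disjoint whenever $H,H'\in\mathcal H$, $a\in H\setminus H'$ and $b\in H'\setminus H$.*

*Proof.* Let $d(u,v)$ be the number of clockwise steps from $u$ to $v$. Choose $p$ to maximize
$$\Phi=\sum_{H\in\mathcal H}\ \sum_{v\in H}2^{-d(p(H),v)} .$$
Write $q=p(H)$ and $q'=p(H')$, and suppose that $qa$ meets $q'b$. The sets $\{q,a\}$ and $\{q',b\}$ are disjoint, so the four points are distinct and alternate. By the symmetry between $H$ and $H'$, assume that their clockwise order is $q,q',a,b$.

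We have $q\in H'$, since otherwise $q,a\in H\setminus H'$ and $q',b\in H'$ contradict (S1). Likewise $q'\in H$. So we may exchange $p(H)$ and $p(H')$.

By (S1), the set $H\setminus H'$ lies in the open clockwise arc from $q'$ to $b$, and $H'\setminus H$ lies in the open clockwise arc from $a$ to $q$. Every point $v$ of either set therefore satisfies $d(q,v)=d(q,q')+d(q',v)$. The contributions of $H\cap H'$ cancel, so the exchange changes $\Phi$ by
$$\bigl(1-2^{-d(q,q')}\bigr)\Bigl(\sum_{v\in H\setminus H'}2^{-d(q',v)}-\sum_{v\in H'\setminus H}2^{-d(q',v)}\Bigr).$$
The first sum contains the term $2^{-d(q',a)}$. The second is a finite sum of distinct smaller powers of two. So $\Phi$ increases, a contradiction. ∎

Following [1], call a hypergraph with vertices on a circle *ABAB-free* if $E\setminus F$ and $F\setminus E$ are separated for all hyperedges $E,F$.

**Lemma 5.** *If each $H\in\mathcal H$ is placed at the point $p(H)$ given by Lemma 4, the intersection hypergraph is ABAB-free.*

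*Proof.* Otherwise there are $H_1,H_2,H_3,H_4$ in cyclic order and $K,K'\in\mathcal K$ such that, among these four sets, $K$ meets exactly $H_1,H_3$ and $K'$ meets exactly $H_2,H_4$. Put $p_i=p(H_i)$. Choose $v_i\in H_i\cap K$ for odd $i$, and $v_j\in H_j\cap K'$ for even $j$. For odd $i$ and even $j$:

* $p_iv_i$ misses $p_jv_j$ by Lemma 4, since $v_i\notin H_j$ and $v_j\notin H_i$;
* $p_iv_i$ misses $v_2v_4$, and $p_jv_j$ misses $v_1v_3$, by (S2);
* $v_1v_3$ misses $v_2v_4$ by (S1), since $v_1,v_3\in K\setminus K'$ and $v_2,v_4\in K'$.

So the polygonal paths $p_1v_1v_3p_3$ and $p_2v_2v_4p_4$ are disjoint. Their endpoints alternate, a contradiction. ∎

**Lemma 6.** *An ABAB-free hypergraph has a support whose edges are non-crossing chords.*

*Proof.* Label the vertices $0,\dots,n-1$ in cyclic order, and use induction on $n$. For $n\le3$ take the complete graph. For $n\geq4$, call a chord $uv$ between non-consecutive vertices *free* if no hyperedge avoiding $u$ and $v$ has vertices on both sides of it. A free chord gives a split with $Z=\{u,v\}$. Both restrictions in Lemma 1 are smaller and ABAB-free, and their supports lie on opposite sides of $uv$. So it suffices to find a free chord.

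Let $\mathcal F$ be the family of hyperedges avoiding $0$. Below, "between" means strictly between in the order $1<\dots<n-1$. Call a nonempty set $D\subseteq\{2,\dots,n-2\}$ *good* if, for every $F\in\mathcal F$, no point of $D\setminus F$ lies between two points of $F\setminus D$.

We may assume that the chord from $1$ to $n-1$ is not free. Then some hyperedge $E$ avoids its ends and contains $0$ and another vertex. By ABAB-freeness, $E\setminus\{0\}$ is good. Let $D$ be an inclusion-minimal good set. If $D=\{u\}$, the chord from $0$ to $u$ is free. Suppose, for a contradiction, that $|D|\ge2$.

For $u,v\in D$, write $u\to v$ if there are $F\in\mathcal F$ and $y\in F\setminus D$ such that
$$u\in F,\qquad v\notin F,\qquad v\text{ lies between }u\text{ and }y .$$
For each $u\in D$, the set $D\setminus\{u\}$ is not good. Since $D$ is good, $u$ must be one of the two outer points of the violation. Hence $u\to v$ for some $v\ne u$. So there is a directed cycle, and we take a shortest one.

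If $F$ witnesses $u\to v$ and $w\in D$ lies between $u$ and $v$, then $w\to v$ when $w\in F$, and $u\to w$ when $w\notin F$. Thus no arrow of the shortest cycle jumps over a vertex of that cycle. Its largest vertex therefore has the same predecessor and successor, and the cycle is $u\to v\to u$ with $u<v$.

Let $(F,y)$ witness $u\to v$ and let $(F',y')$ witness $v\to u$, so that $y'<u<v<y$. Since $D$ is good, $y'\notin F$ and $y\notin F'$. Then $y',v\in F'\setminus F$ and $u,y\in F\setminus F'$, contradicting ABAB-freeness. ∎

**Proof of Theorem B.** Combine Lemmas 5 and 6. ∎

## 5. Complements

### The upper bounds of [8] follow for every $t$

We have $m=1$ for $t=0$, and $m$ at most doubles when $t$ increases by one. Hence $12m-1<2^{t+4}$, which gives the intersection and dual bounds of [8].

For the primal bound, $6m-1\le 2^{t+2}+t$ reads $17\le18$ for $t=2$ and $35\le35$ for $t=3$. For $t=4$ we have $6m=60<2^{t+2}$, and $6m<2^{t+2}$ persists for all larger $t$. For $t\le1$ the graph is a forest, so Theorem B gives a support of treewidth at most $2$.

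### Theorem A is optimal up to a constant factor

Let $t\ge1$ and $M=\binom{t}{\lceil t/2\rceil}\ge m/2$. Let $G$ consist of a clique $S$ of size $t$, completely joined to an independent set $I$. Its treewidth is at most $t$.

Let $S_1,\dots,S_M$ be the subsets of $S$ of size $\lceil t/2\rceil$. For arbitrary sets $I_i\subseteq I$, the sets $A_i=S_i\cup I_i$ form a non-piercing family. Indeed, each $A_i$, and each $A_i\setminus A_j$ with $i\ne j$, contains a vertex of $S$, and such a vertex is adjacent to all others.

*Dual case.* Let $I$ be the set of two-element subsets of $\{1,\dots,M\}$, and let $I_i$ consist of those containing $i$. The vertex $\{i,j\}$ lies in $A_i$ and $A_j$ only. So the only dual support is the complete graph on $M$ vertices, whose treewidth is $M-1\ge m/2-1$.

*Primal case.* There are graphs $\Gamma$ with $M$ edges and treewidth $\Omega(M)$, because bounded-degree expanders have treewidth linear in their order (see [3]). Take $I=V(\Gamma)$ as the terminals, and let $I_1,\dots,I_M$ be the edges of $\Gamma$. Every primal support for the sets $A_i$ contains $\Gamma$, and so has treewidth $\Omega(m)$.

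### Treewidth two is not preserved

Raman and Singh also asked whether a host graph of treewidth $2$ always gives a support of treewidth $2$. This fails for primal supports, and hence for intersection supports.

Take $K_{2,4}$ with sides $\{s,s'\}$ and $\{x_1,\dots,x_4\}$, and let the $x_i$ be the terminals. Use the six sets $\{s,x_i,x_j\}$ for $i<j\le3$ and $\{s',x_i,x_4\}$ for $i\le3$. Every difference of two of them is a single vertex or a star, so the family is non-piercing. Its only primal support is $K_4$, which has treewidth $3$.

### Algorithms

Given $G$, the two families and a tree decomposition, Lemma 3 takes polynomial time. In Lemma 2, the sets $Y_i\setminus S_i$ are disjoint subsets of $Y\setminus S$, and a call that recurses has $Y\setminus S\neq\emptyset$. The depth is at most $|\mathcal H|$, so at most $|\mathcal H|^2$ calls recurse. The total time is polynomial in the input size, with an exponent independent of $t$.

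For Theorem B, maximizing $\Phi$ is a weighted bipartite matching problem whose weights have polynomially many bits. A free chord can be found by testing all pairs, and the recursion uses fewer than $|\mathcal H|$ such chords. This construction is therefore also polynomial. We have not tried to match the specific $O(|V(G)|^6)$ running time stated in [8].
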